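\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\title{Extrapolated subsampling estimation at nearly parametric rates,\\ with applications to nonregular statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subsampling estimates the distribution of a statistic under little more than the existence of a limit law, but it converges slowly. The standard remedies, convolution and Richardson extrapolation, require advance knowledge of how that distribution changes with the sample size. We show that this knowledge is unnecessary. Suppose that a quantile of the statistic at sample size $m$ has some expansion in powers of $m$ and $\log m$, with relative remainder $m^{-B}$. For stationary data with summable strong mixing coefficients, we construct one procedure that estimates the quantile at the full sample size $n$ with relative error $n^{-B/(1+2B)+o(1)}$. The procedure is not given the limit law, the rate of convergence, the exponents in the expansion or $B$, and it selects its own block sizes. The exponent $B/(1+2B)$ is minimax optimal, even for independent data and an expansion of known form. When the expansion can be continued indefinitely, the error is $n^{-1/2+o(1)}$; for pivotal statistics, a companion estimator improves on the limit approximation by this same factor. We prove that such expansions exist for arbitrary semialgebraic or subanalytic functions of sample means, with no differentiability, and for means and extremes under power-type tails. Thus nearly parametric accuracy is available, from a single method, in the classical problems where the bootstrap is inconsistent.
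\end{abstract}

\section{Introduction}

Resampling methods have long presented a choice between generality and accuracy. The subsampling method of Politis and Romano \cite{PR} recomputes a statistic on blocks of length $b$, and it is consistent for mixing data essentially whenever the scaled statistic has a limit law; see the monograph \cite{PRW}. The user need not know what that law is. The price is a slow rate. If the distribution at sample size $b$ lies at distance $b^{-\beta}$ from its limit, then balancing this bias against a sampling error $(b/n)^{1/2}$ leaves an error of order $n^{-\beta/(1+2\beta)}$. This is $n^{-1/4}$ for a skewed sample mean, and in nonregular problems $\beta$ can be arbitrarily small. The bootstrap is more accurate for smooth statistics, but it is inconsistent for heavy-tailed means \cite{Ath}, for extremes \cite{BGZ} and for non-differentiable functions of means \cite{Dum,FS}. Bickel, G\"otze and van Zwet \cite{BGZ} framed the resulting problem as one of finding remedies for the losses caused by small resamples.

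The main remedies carry the distribution from size $b$ to size $n$ by a rule fixed in advance. Tewes, Politis and Nordman \cite{TPN} develop a general consistency theory for one such rule, self-convolution of the subsampling distribution. It reproduces the block bootstrap for sample means and applies to general statistics with normal limits, and they suggest (Remark~4 of the arXiv version) that it may improve accuracy by rescaling skewness correctly. Richardson extrapolation, brought to resampling by Bickel and Yahav \cite{BY}, instead removes terms of known order from an expansion; see \cite{Ber,BGZ} for independent data and \cite{HJ96,BP} for time series. In nonregular problems, however, these orders depend on the unknown distribution, through a tail index or the type of a singularity, and so does the rate of convergence itself. Bickel and Sakov \cite{BS02}, whose work is the closest to ours, examine several forms of higher-order behavior and propose a more general extrapolation. Bertail, Politis and Romano \cite{BPR} obtain consistency with an estimated rate, and the selection rules of \cite{GR,BS08} aim at the accuracy of the best single resample size. To our knowledge, no general method has been shown to approach the parametric rate $n^{-1/2}$ when the form of the expansion is unknown.

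We show here that the principle behind subsampling extends to every order. Consistency requires that a limit exist, and not that it be known. In the same way, \emph{optimal accuracy requires that an expansion exist, and not that it be known}. We compute subsampling quantiles along a geometric sequence of block sizes, fit a short sum of powers with free exponents, and evaluate the fit at $n$. One might expect this to fail, since recovering exponents from noisy values is badly conditioned. But the exponents need not be recovered. By an inequality of Tur\'an's type \cite{Tur}, two such sums that nearly agree on a few small block sizes also nearly agree at $n$, whatever their exponents and coefficients are. The resulting estimator attains the minimax exponent for every order of remainder simultaneously, and its rate is $n^{-1/2+o(1)}$ when the expansion continues indefinitely.

The second part of the work shows that expansions of this kind exist far outside the smooth function model. We establish them for every subanalytic function of a vector of means that itself has Edgeworth expansions. This covers maxima, repeated eigenvalues, values of mathematical programs and constrained least squares estimators, at singularities of any type. We also treat infinite-variance means and endpoints, where the exponents can be arbitrary real numbers.

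Section~\ref{sec:desc} describes the estimator and its relation to convolution. Section~\ref{sec:main} gives the general rates and matching lower bounds, and Section~\ref{sec:app} presents applications. Section~\ref{sec:concl} has concluding remarks, and the proofs are collected in the Appendix.

\section{Description of extrapolated subsampling estimators}\label{sec:desc}

\subsection{Problem background and ordinary subsampling}

Let $X_1,\ldots,X_n$ be observed from a strictly stationary process with strong mixing coefficients $\alpha(k)$. We assume throughout that
\begin{equation}\label{eq:mix}
\sum_{k\ge1}\alpha(k)<\infty ,
\end{equation}
and we call the process \emph{rapidly mixing} if $\alpha(k)=O(k^{-A})$ for every $A$. Independent and geometrically mixing data are rapidly mixing.

Let $t_m=t_m(X_1,\ldots,X_m)$, $m\geq 1$, be real-valued estimators of a parameter $\theta$, and put $H_m(v)=P(t_m\le v)$. For a level $\lambda\in(0,1)$, we wish to estimate the $\lambda$-quantile of the error $t_n-\theta$. The available information consists of the block estimates $t_{n,m,i}=t_m(X_i,\ldots,X_{i+m-1})$ and their empirical distributions
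\[
\hat H_m(v)=\frac1{n-m+1}\sum_{i=1}^{n-m+1}I(t_{n,m,i}\le v),\qquad v\in\R .
\]
These involve no centering or scaling, and $\hat H_m$ estimates $H_m$ with an error of about $(m/n)^{1/2}$. Small blocks therefore give very precise information, though about the wrong sample size. Ordinary subsampling uses a single $m$ and a known scaling $\tau_m$, and it treats $\tau_m(t_m-\theta)$ and $\tau_n(t_n-\theta)$ as having the same law.

\subsection{Extrapolated subsampling and connections to convolution}\label{sec:proc}

For an integer $K\ge1$ and a real $\beta$, let $\cE_K(\beta)$ be the class of functions
\begin{equation}\label{eq:class}
p(m)=\sum_j Q_j(\log m)\,m^{-\beta_j},\qquad \beta_j\ge\beta,\qquad \sum_j(1+\deg Q_j)\le K,
\end{equation}
where the $\beta_j$ are real numbers and the $Q_j$ are real polynomials. The coefficients are not bounded, and the exponents need not be separated. Let $\cM_n$ be the set of powers of two in $[1,n/2]$, and set
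\[
K_n=\lceil\log\log n\rceil,\qquad e_{n,m}=(\log n)^2(m/n)^{1/2}.
\]
The estimator is computed in three steps.

\emph{Step 1.} Let $m_1$ and $m_2$ be the largest elements of $\cM_n$ not exceeding $n^{1/4}$ and $n^{1/2}$. With $W_m=\hat H_m^{-1}(\lambda+1/\log n)-\hat H_m^{-1}(\lambda-1/\log n)$, put
\[
\hat\gamma=\frac{\log(W_{m_1}/W_{m_2})}{\log(m_2/m_1)}-\frac1{\sqrt{\log n}} .
\]

\emph{Step 2.} Find the smallest $b\in\cM_n$ for which some pair $(\hat\theta,\hat p)\in\R\times\cE_{K_n}(\hat\gamma)$ satisfies
\begin{equation}\label{eq:fit}
\big|\hat H_m\big(\hat\theta+\hat p(m)\big)-\lambda\big|\le e_{n,m}\qquad\text{for all }m\in\cM_n\text{ with }m\ge b .
\end{equation}

\emph{Step 3.} Take such a pair, and estimate the $\lambda$-quantile of $t_n-\theta$ by $\hat c_n=\hat p(n)$.

To make the choice measurable, we restrict $\hat\theta$ and the coefficients and exponents of $\hat p$ to be rational, and take the first suitable pair in a fixed enumeration. If a step cannot be carried out, we set $\hat c_n=\hat\theta=0$. Step~1 is a rough rate estimator of the kind introduced in \cite{BPR}, shifted downward. Step~2 follows the principle of Lepski \cite{Lep}, taking the least noisy scale that is compatible with all noisier ones.

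Convolved subsampling is a special form of extrapolation. The normalized $k$-fold convolution of a distribution multiplies its $r$th cumulant by $k^{1-r/2}$, $r\ge2$. With $k=n/b$, it therefore moves each cumulant from size $b$ to size $n$ along a curve proportional to $m^{1-r/2}$. This is a member of \eqref{eq:class} with one term and a prescribed exponent. The prescription is exact for sums of independent variables, and it is what ties convolution to normal limits. In \eqref{eq:fit}, the curve is learned from the data.

\section{Fundamental results for extrapolated subsampling}\label{sec:main}

Section~\ref{sec:m1} treats the estimator just described. Section~\ref{sec:m2} gives a version for distribution functions, which can exploit a known limit law. Section~\ref{sec:m3} shows that the exponents in both results are the best possible.

\subsection{Statistics with unknown rates and unknown expansions}\label{sec:m1}

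For $B>0$, consider the following condition at the level $\lambda$.

\medskip
\noindent\textbf{Condition Q($B$).} There are $\gamma>0$, $K\ge1$, $p\in\cE_K(\gamma)$ and $c,C>0$ such that, for all $m\ge C$, all $0\le y\le c$ and both choices of sign,
\begin{equation}\label{eq:Q}
cy-Cm^{-B}\ \le\ \pm\Big[H_m\big(\theta+p(m)\pm y\,m^{-\gamma}\big)-\lambda\Big]\ \le\ Cy+Cm^{-B}.
\end{equation}

At $y=0$, this says that $p(m)$ is a $\lambda$-quantile of $t_m-\theta$ up to an error $O(m^{-B})$ in level. For $y>0$, it says that $t_m$ is spread on the scale $m^{-\gamma}$ near that quantile. No moments are involved.

\begin{theorem}\label{th1}
Suppose \eqref{eq:mix} and Condition Q($B$) hold, and let $\epsilon>0$.\\
(i) With probability tending to one,
\[
n^{\gamma}\,|\hat c_n-p(n)|+\big|H_n(\theta+\hat c_n)-\lambda\big|\le n^{-B/(1+2B)+\epsilon}
\qquad\text{and}\qquad
|\hat\theta-\theta|\le n^{-(\gamma+B)/(1+2B)+\epsilon}.
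\]
(ii) If the process is rapidly mixing, the exceptional probability in (i) is $O(n^{-A})$ for every $A$, and
\[
P(t_n-\hat c_n\le\theta)=\lambda+O\big(n^{-B/(1+2B)+\epsilon}\big).
\]
These statements hold uniformly over all processes and statistics that share $\gamma,K,c,C,B$ and a common bound on $\alpha(\cdot)$ of the stated type.
\end{theorem}

The accuracy is governed by the remainder of the expansion, whereas that of ordinary subsampling is governed by its first correction term. Since the procedure does not depend on $B$, we obtain the following.

\begin{corollary}\label{cor1}
If \eqref{eq:mix} holds and Condition Q($B$) holds for every $B$, then $H_n(\theta+\hat c_n)=\lambda+O_p(n^{-1/2+\epsilon})$ for every $\epsilon>0$. Under rapid mixing, also $P(t_n-\hat c_n\le\theta)=\lambda+O(n^{-1/2+\epsilon})$.
\end{corollary}

\noindent{\sc Remark 1}: The quantile of a normal mean with unknown variance cannot be estimated with relative error below $n^{-1/2}$ when $\lambda\ne1/2$. In the setting of Corollary~\ref{cor1}, then, ignorance of the rate, the limit law and the expansion costs nothing in the exponent. If $\gamma<1/2$, Theorem~\ref{th1} also shows that the fitted constant $\hat\theta$ converges faster than $t_n$ itself.

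\medskip
Condition Q($B$) follows from an expansion of the distribution function by an inversion of Cornish--Fisher type.

\begin{proposition}\label{prop1}
Let $F_m(x)=P(m^\gamma(t_m-\theta)\le x)$ with $\gamma>0$. Suppose that, uniformly in a neighborhood of some $x_0$,
\begin{equation}\label{eq:cdf}
F_m(x)=a_0(x)+\sum_{j=1}^{J}a_j(x)\,m^{-\beta_j}(\log m)^{k_j}+O(m^{-B}),
\end{equation}
where $\beta_j>0$, the $k_j\ge 0$ are integers, the $a_j$ are infinitely differentiable, $a_0(x_0)=\lambda$ and $a_0'(x_0)>0$. Then Condition Q($B$) holds. The remainder may be enlarged to $O(m^{-B}+|x-x_0|^L)$, provided that $L\ge2$ and $F_m(x_0)=\lambda+O(m^{-B/L})$.
\end{proposition}

\subsection{Distribution functions and higher-order accuracy}\label{sec:m2}

Now suppose that the scaling $\tau_m$ is known. Let $T_m=\tau_m(t_m-\theta)/s_m$, where $s_m>0$ is a studentizing statistic or $s_m\equiv1$, and let $F_m$ be the distribution function of $T_m$. With $s_{n,m,i}$ denoting the block values of $s_m$, the usual subsampling estimator at block size $m$ is
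\[
S_{n,m}(x)=\frac1{n-m+1}\sum_{i=1}^{n-m+1}I\big(\tau_m[t_{n,m,i}-t_n]/s_{n,m,i}\le x\big).
\]
The user may supply a limit $F_0$ and a lower bound $\beta\ge0$ for the exponent of convergence to it. When nothing is known, take $F_0=0$ and $\beta=0$. For each $x$, find the smallest $b\in\cM_n$ for which some $\hat p_x\in\cE_{K_n}(\beta)$ satisfies
\[
|S_{n,m}(x)-F_0(x)-\hat p_x(m)|\le e_{n,m}\qquad\text{for all }m\in\cM_n\text{ with }m\ge b,
\]
and define $\hat F_n(x)=F_0(x)+\hat p_x(n)$. The conventions of Section~\ref{sec:proc} apply, with exponents in $\beta+\mathbb{Q}$.

\medskip
\noindent\textbf{Condition D($\beta,B$).} Here $0\le\beta<B$ and $\tau_n(t_n-\theta)=O_p(1)$. There are $K,c,C>0$ and functions $p_x\in\cE_K(\beta)$ such that, for all $x\in\R$, $y>0$ and $m\le n$,
\begin{align*}
|F_m(x)-F_0(x)-p_x(m)|&\le Cm^{-B}, & F_m(x+y)-F_m(x)&\le C(y+m^{-B}),\\
P(s_m<c)&\le Cm^{-B}, & \tau_m/\tau_n&\le C(m/n)^{1/2}.
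\end{align*}
The first inequality is the expansion. The other three only control the effect of centering at $t_n$.

\begin{theorem}\label{th2}
Suppose \eqref{eq:mix} and Condition D($\beta,B$) hold. For every $\epsilon>0$, with probability tending to one,
\[
\sup_{x\in\R}|\hat F_n(x)-F_n(x)|\le n^{-B(1+2\beta)/(1+2B)+\epsilon}.
\]
In particular, if the condition holds for all $B>\beta$, the error is $O_p(n^{-\beta-1/2+\epsilon})$ for every $\epsilon>0$.
\end{theorem}

The limit $F_0$ approximates $F_n$ to order $n^{-\beta}$, up to logarithms, and extrapolation gains a further factor $n^{-1/2+\epsilon}$. Apart from $\epsilon$, this is the gain of the bootstrap for smooth pivotal statistics of independent data \cite{Hall}. Here it requires neither smoothness, nor normality, nor independence. The bound is again uniform, given common constants, a common summable bound on $\alpha(\cdot)$ and uniform tightness of $\tau_n(t_n-\theta)$.

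\subsection{Optimality of the rates}\label{sec:m3}

The next result applies to all estimators, whether or not they use resampling. It holds even though the data are independent and the statistic, its rate and the single exponent of its expansion are known.

\begin{theorem}\label{th3}
Fix $0\le\beta<B$ and $\lambda\in(0,1)$. There are statistics $\{t_m\}$, a family $\mathcal P$ of laws of iid sequences, and $c_1>0$ with the following properties.\\
(i) Condition D($\beta,B$) holds on $\mathcal P$ with common constants, with $\tau_m=\sqrt m$, $s_m=1$, $F_0=\Phi$, and with $p_x(m)$ proportional to $m^{-\beta}$. For every $n$ and every estimator $\tilde F_n$ based on $X_1,\ldots,X_n$,
\[
\sup_{P\in\mathcal P}P\Big(|\tilde F_n(0)-F_n(0)|\ge c_1n^{-B(1+2\beta)/(1+2B)}\Big)\ge\frac14 .
\]
(ii) If $\beta=0$, then Condition Q($B$) also holds on $\mathcal P$ with common constants, $\gamma=1/2$ and $K=1$. For every $n$ and every estimator $\tilde c_n$,
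\[
\sup_{P\in\mathcal P}P\Big(n^{1/2}|\tilde c_n-p(n)|\ge c_1n^{-B/(1+2B)}\Big)\ge\frac14 .
\]
\end{theorem}

The case $\beta=0$ also explains the slow rate of ordinary subsampling. If all that is assumed is convergence to a limit at speed $m^{-B}$, then $n^{-B/(1+2B)}$ cannot be improved by any method. Faster rates must come from further terms in an expansion, and Theorems~\ref{th1}--\ref{th2} show that the existence of those terms is enough.

\section{Applications of extrapolated subsampling estimation}\label{sec:app}

In Sections~\ref{sec:a1}--\ref{sec:a2}, the estimator is that of Section~\ref{sec:proc}, with no adjustment to the problem. Section~\ref{sec:a3} returns to regular statistics and the block bootstrap.

\subsection{Non-smooth functions of sample means}\label{sec:a1}

Let $X_t\in\R^d$ have mean $\mu$, and consider $t_m=g(\bar X_m)$ and $\theta=g(\mu)$. We assume that the sample mean has Edgeworth expansions of all orders. That is, there are a nondegenerate centered normal law $\Phi_\Sigma$ with density $\phi_\Sigma$, and polynomials $P_0=1,P_1,P_2,\ldots$, such that for each integer $R\ge1$ and all Borel sets $A$,
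\begin{equation}\label{eq:edge}
\Big|P\big(\sqrt m(\bar X_m-\mu)\in A\big)-\sum_{r<2R}m^{-r/2}\int_AP_r\,\phi_\Sigma\Big|
\le C_R\Big[m^{-R}+\Phi_\Sigma\big((\partial A)^{m^{-R}}\big)\Big],
\end{equation}
where $(\partial A)^\delta$ is the $\delta$-neighborhood of the boundary. For iid vectors that have all moments and satisfy Cram\'er's condition, this follows from Theorem~20.1 of \cite{BR}. For expansions of this type under weak dependence, see G\"otze and Hipp \cite{GH}.

Classical higher-order theory takes $g$ to be smooth. We ask only that $g$ be \emph{globally subanalytic} near $\mu$. This means that its graph is obtained, by finitely many Boolean operations and projections, from sets defined by polynomials and by analytic functions restricted to compact boxes. The class is closed under composition. It contains all semialgebraic functions, and hence absolute values, maxima, eigenvalues, singular values and optimal values of polynomial programs. The rate of $t_m$ then depends on the unknown $\mu$. For instance, the spectral radius of an estimated matrix can converge at rate $m^{1/(2k)}$ at a Jordan block of size $k$.

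\begin{theorem}\label{th4}
Suppose \eqref{eq:edge} holds and the measurable function $g$ agrees near $\mu$ with a globally subanalytic function. Let $\gamma>0$ be such that $m^\gamma(t_m-\theta)$ has a limit in law, with distribution function $J$. Then Condition Q($B$) holds for every $B$, at every level $\lambda\notin[J(0-),J(0)]$. Under \eqref{eq:mix}, the conclusions of Corollary~\ref{cor1} follow.
\end{theorem}

The excluded levels are those whose limiting quantile is zero. Some exclusion is needed, because $J$ can have an atom there, as with $g(x)=\max(x,0)$ and $\mu=0$.

\medskip
\noindent{\sc Remark 2}: The existence of $\gamma$ is hardly an assumption. By the preparation theorem \cite{LR}, the leading exponent of $u\mapsto g(\mu+uz)-\theta$ as $u\downarrow 0$ takes finitely many values as $z$ varies. If $g$ is continuous at $\mu$, half of the least value attained on a set of positive measure is a suitable $\gamma$, and $J$ is then not a point mass at zero. The only exception occurs when $g$ is constant near $\mu$ along almost every ray.

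\medskip
For directionally differentiable $g$, the standard bootstrap is consistent only where $g$ is fully differentiable, and consistent alternatives use an estimate of the directional derivative \cite{Dum,FS}. Theorem~\ref{th4} requires no directional derivative and gives a nearly parametric rate.

\subsection{Heavy-tailed means and endpoints}\label{sec:a2}

Below, $\sim$ denotes an asymptotic expansion of all orders, with real exponents $\nu_1<\nu_2<\cdots\to\infty$. Coefficients after the first may vanish.

\begin{theorem}\label{th5}
Let $\{X_t\}$ be iid. In each of the following cases, Condition Q($B$) holds for every $B$ and every $\lambda\in(0,1)$, so that both conclusions of Corollary~\ref{cor1} hold.\\
(i) $t_m=\bar X_m$ and $\theta=\E X_1$, where $\limsup_{|s|\to\infty}|\E e^{\imath sX_1}|<1$ and $P(\pm X_1>x)\sim\sum_jc_j^\pm x^{-\nu_j}$ as $x\to\infty$, with $1<\nu_1<2$ and $c_1^++c_1^->0$.\\
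(ii) $t_m=\max_{i\le m}X_i$ and $\theta<\infty$ is the right endpoint, where $P(X_1>\theta-y)\sim\sum_jc_jy^{\nu_j}$ as $y\downarrow0$, with $\nu_1,c_1>0$.
\end{theorem}

Part (i) covers Pareto, Student, Fr\'echet and Burr laws with tail index in $(1,2)$, and their finite mixtures. Hall and Jing \cite{HJ98} studied the slow convergence of resampling for heavy-tailed means. For a Pareto law, for example, the expansion contains a term of order $m^{-(2-\nu_1)/\nu_1}$, so the bias of ordinary subsampling decays arbitrarily slowly as $\nu_1\uparrow2$. The exponent in Corollary~\ref{cor1} does not depend on $\nu_1$.

\subsection{Regular statistics and the block bootstrap}\label{sec:a3}

For statistics with ordinary Edgeworth expansions, Condition D($\beta,B$) is immediate, and Theorem~\ref{th2} reads as follows.

\begin{corollary}\label{cor2}
Suppose \eqref{eq:mix} holds, $\tau_m=\sqrt m$ and $\sqrt n(t_n-\theta)=O_p(1)$. Suppose there are $c,\sigma>0$ and polynomials $\pi_r$ such that, for every integer $R\geq 1$, $P(s_m<c)=O(m^{-R})$ and
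\[
\sup_x\Big|F_m(x)-\Phi(x/\sigma)-\sum_{1\le r<2R}m^{-r/2}\pi_r(x)e^{-x^2/(2\sigma^2)}\Big|=O(m^{-R}).
\]
Then the uniform error of $\hat F_n$ with $(F_0,\beta)=(0,0)$ is $O_p(n^{-1/2+\epsilon})$. If $\sigma=1$, the uniform error with $(F_0,\beta)=(\Phi,1/2)$ is $O_p(n^{-1+\epsilon})$.
\end{corollary}

For the sample mean of a time series, convolved subsampling is the block bootstrap. Its accuracy is then limited by its variance estimator, whose error is typically of order $n^{-1/3}$ at the best block length \cite{HHJ}. For that statistic, the limitation can also be removed by bias corrections that use the known form of the variance \cite{PR95}. Corollary~\ref{cor2} uses no such information.

\section{Concluding remarks}\label{sec:concl}

Convolution improves on subsampling by assuming that a statistic changes with the sample size as a sum does. We have shown that the way a statistic changes with the sample size can instead be learned from small blocks, at no cost in the exponent of convergence. This yields minimax exponents for estimating sampling distributions of general statistics, together with a choice of block size that attains them.

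The results have three limitations. First, they concern exponents. The factor $n^{o(1)}$ is large at moderate $n$, the fit \eqref{eq:fit} is a nonconvex problem, and we make no claim about finite-sample performance. Second, the applications are pointwise in the distribution. The constants in Condition Q($B$) deteriorate as $\mu$ approaches a singularity of $g$, so the known lack of uniformity of subsampling \cite{AG} remains. Third, long memory, lattice oscillations and expansions in $1/\log m$ are not covered.

\appendix
\section{Proofs of the main results}

The first lemma is a form of Tur\'an's power sum inequality \cite{Tur}, with the usual interpolation proof adapted to a non-integer target. Its constant does not depend on the coefficients or on the spacing of the exponents.

\begin{lemma}\label{lem1}
Let $p\in\cE_L(\beta)$ with $\beta\ge0$. For all $b>0$ and all real $D\ge L$,
\[
|p(2^Db)|\le(2D)^L\,2^{-\beta(D-L)}\max_{0\le i<L}|p(2^ib)| .
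\]
\end{lemma}

\noindent\emph{Proof.} Put $r=2^{-\beta}\le1$. Then $p(2^sb)=\sum_j\tilde Q_j(s)\zeta_j^{\,s}$ with distinct $\zeta_j\in(0,r]$ and polynomials $\tilde Q_j$. List each $\zeta_j$ with multiplicity $1+\deg\tilde Q_j$, and add copies of $r$ to obtain $L$ nodes $z_1,\ldots,z_L$. Let $\sum_{i<L}w_iz^i$ be the Hermite interpolant of $f(z)=z^D$ at these nodes. Since $(z\,d/dz)^kz^s=s^kz^s$, we have $D^k\zeta_j^D=\sum_iw_i\,i^k\zeta_j^{\,i}$ for $k\le\deg\tilde Q_j$. Hence
\[
p(2^Db)=\sum_{i<L}w_i\,p(2^ib).
\]
In Newton's form, the interpolant is $\sum_{l<L}f[z_1,\ldots,z_{l+1}]\prod_{i\le l}(z-z_i)$. The divided difference equals $f^{(l)}(\zeta)/l!$ for some $\zeta\in(0,r]$, so its absolute value is at most $D^lr^{D-L}$. The absolute values of the coefficients of the product sum to at most $2^l$. Therefore $\sum_i|w_i|\le r^{D-L}\sum_{l<L}(2D)^l\le r^{D-L}(2D)^L$. $\Box$

\begin{lemma}\label{lem2}
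Let $m\le n/2$, $N=n-m+1$ and $Y_i=f(X_i,\ldots,X_{i+m-1})$ for a real measurable $f$. Let $\Delta$ be the Kolmogorov distance between the empirical distribution of $Y_1,\ldots,Y_N$ and the law of $Y_1$. Under \eqref{eq:mix}, $P(\Delta>e_{n,m}/4)=O((\log n)^{-2})$. Under rapid mixing, for any $\delta,A>0$, this probability is $O(n^{-A})$ when $m\ge n^\delta$. Both bounds are uniform in $f$ and $m$.
\end{lemma}

\noindent\emph{Proof.} For the first bound we follow the chaining argument of \cite[ch.~7]{Rio}. Using independent randomization at atoms, write $Y_i$ as the quantile transform of a uniform variable $U_i$. If $|h|\le1$, then $|\mathrm{Cov}(h(U_i),h(U_{i+k}))|\le4\alpha(k-m+1)$ for $k\ge m$. Thus $N^{-1}\sum_ih(U_i)$ has variance at most $C'm/n$. Let $h$ take independent random signs on the $2^j$ dyadic cells of level $j$, and average over the signs. It follows that the variances of the cell frequencies sum to at most $C'm/n$. So the largest deviation $D_j$ of a cell frequency from $2^{-j}$ has $\E D_j^2\le C'm/n$.

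Let $j_n=\lceil\log_2n\rceil$. An interval $[0,u)$ with $u<1$ is a union of at most one cell from each level $j\le j_n$ and part of one more cell of level $j_n$. Hence $\Delta\le2\sum_{j\le j_n}D_j+1/n$ and $\E\Delta^2=O((m/n)\log^2n)$. Markov's inequality gives the first bound.

For the second, we use Theorem~1.3 of \cite{Bosq}. It states that centered variables $|\xi_i|\le1$ with mixing coefficients $\alpha_\xi$ satisfy, for integers $1\le q\le N/2$ and $x>0$,
\[
P\Big(\Big|\sum_{i\le N}\xi_i\Big|>Nx\Big)\le4e^{-x^2q/8}+22(1+4/x)^{1/2}\,q\,\alpha_\xi(\lfloor N/(2q)\rfloor).
\]
We may assume $e_{n,m}\le4$, since $\Delta\leq 1$. Take $q=\lfloor N/(4m)\rfloor$ and $x=e_{n,m}/8$. Apply the inequality to the centered indicators of $Y_i\le v$ and of $Y_i<v$, where $v$ ranges over the $k/n$-quantiles of $Y_1$, $0<k<n$. Each resulting probability is at most $4\exp(-c'\log^4n)+O(n^2\alpha(m))$. By monotonicity, $\Delta$ exceeds the largest of these deviations by at most $1/n$, and a union bound finishes the proof. $\Box$

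\medskip
In the next two proofs, $n$ is large, $L=2K_n$, and $b_0$ is the smallest power of two with $b_0\ge n^{1/(1+2B)}$. Put $D=\log_2(n/b_0)$. Then $D\ge L$, the sizes $b_0,2b_0,\ldots,2^Lb_0$ belong to $\cM_n$, and
\begin{equation}\label{eq:b0}
m^{-B}\le(m/n)^{1/2}=e_{n,m}/\log^2n\quad\text{for }m\ge b_0,\qquad b_0/n\asymp n^{-2B/(1+2B)} .
\end{equation}
For each fixed $C'$, we also have $(C'DL)^{L+1}=\exp\{O((\log\log n)^2)\}=n^{o(1)}$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{th1}.} Let $G_n$ be the event that $\sup_v|\hat H_m(v)-H_m(v)|\le e_{n,m}/4$ for all $m\in\cM_n$ with $m\ge\min(b_0,m_1)$. There are $O(\log n)$ such $m$. By Lemma~\ref{lem2}, $P(G_n^c)\to0$, and $P(G_n^c)=O(n^{-A})$ for every $A$ under rapid mixing. We argue on $G_n$.

\emph{The rate estimate.} For $m\in\{m_1,m_2\}$, we have $e_{n,m}+m^{-B}=o(1/\log n)$. By \eqref{eq:Q}, the quantiles $\hat H_m^{-1}(\lambda\pm1/\log n)$ therefore have the form $\theta+p(m)\pm y_\pm m^{-\gamma}$, with $1/(2C\log n)\le y_\pm\le2/(c\log n)$. Thus $W_m\asymp m^{-\gamma}/\log n$, and the ratio in Step~1 is $\gamma+O(1/\log n)$. Consequently
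\begin{equation}\label{eq:gam}
\gamma/2\le\gamma-2(\log n)^{-1/2}\le\hat\gamma<\gamma .
\end{equation}

\emph{The fit.} Since $\hat\gamma<\gamma$ and $K\le K_n$, there is a pair $(v,\tilde p)\in\R\times\cE_{K_n}(\hat\gamma)$ with rational parameters such that $|v+\tilde p(m)-\theta-p(m)|\le m^{-\gamma-B}$ for all $m\in\cM_n$. For this pair and $m\ge b_0$, the left side of \eqref{eq:fit} is at most $e_{n,m}/4+2Cm^{-B}\le e_{n,m}$. Hence Step~2 selects some $b\le b_0$, and the selected pair $(\hat\theta,\hat p)$ satisfies \eqref{eq:fit} for all $m\ge b_0$.

Let $m=2^ib_0$ with $0\le i\le L$, so that $e_{n,m}\to0$ uniformly in $i$. Then $|H_m(\hat\theta+\hat p(m))-\lambda|<2e_{n,m}$. At $y=3e_{n,m}/c$, the lower bound in \eqref{eq:Q} exceeds $2e_{n,m}$ by \eqref{eq:b0}. Since $H_m$ is monotone, the difference $\rho=\hat p-p$ satisfies
\begin{equation}\label{eq:win}
|\hat\theta-\theta+\rho(2^ib_0)|\le\eta:=(3/c)\,2^{K_n}e_{n,b_0}b_0^{-\gamma},\qquad 0\le i\le L .
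\end{equation}

\emph{The extrapolation.} The function $\tilde\rho(m)=\rho(m)-\rho(2m)$ belongs to $\cE_L(\hat\gamma)$. By \eqref{eq:win}, $|\tilde\rho(2^ib_0)|\le2\eta$ for $0\le i<L$. As $\hat\gamma>0$, $\rho$ vanishes at infinity, so $\rho(m)=\sum_{i\ge0}\tilde\rho(2^im)$. For real $D'\in[L,D]$, apply Lemma~\ref{lem1} to each term, using $D'+i\le D'(1+i)$ and \eqref{eq:gam}. This gives
\[
|\rho(2^{D'}b_0)|\le2\eta\,2^{-\hat\gamma D'}\,2^{\gamma L}(2D)^L\sum_{i\ge0}(1+i)^L2^{-\gamma i/2}\le n^{o(1)}\eta\,2^{-\hat\gamma D'},
\]
because the series is at most $(C'L)^{L+1}$ with $C'$ depending only on $\gamma$.

Take $D'=D$. By \eqref{eq:gam}, $2^{-\hat\gamma D}\le(b_0/n)^\gamma\exp(2\sqrt{\log n})$, and so
\begin{equation}\label{eq:final}
n^\gamma|\hat c_n-p(n)|\le n^{o(1)}(b_0/n)^{1/2}=n^{-B/(1+2B)+o(1)} .
\end{equation}
The bound on $H_n(\theta+\hat c_n)-\lambda$ follows from \eqref{eq:Q} at $m=n$. Taking $D'=L$ and using \eqref{eq:win} with $i=L$ gives $|\hat\theta-\theta|\le n^{o(1)}\eta=n^{-(\gamma+B)/(1+2B)+o(1)}$. This proves (i).

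For (ii), let $y_n$ be the nonrandom bound in \eqref{eq:final}. Then $P(t_n\le\theta+\hat c_n)$ lies between the two numbers $H_n(\theta+p(n)\pm y_nn^{-\gamma})\pm P(G_n^c)$, and \eqref{eq:Q} applies. No constant above depends on the coefficients or exponents of $p$, which gives the uniformity. $\Box$

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop1}.} Let $G_m(x)$ be the finite sum in \eqref{eq:cdf}, including $a_0$. By the implicit function theorem, the equation $a_0(x)+\sum_ja_j(x)h_j=\lambda$ has an infinitely differentiable solution $x(h)$ near $h=0$, with $x(0)=x_0$. Evaluate a Taylor polynomial of $x(h)$ of sufficiently high degree at $h_j=m^{-\beta_j}(\log m)^{k_j}$. This gives $\tilde x\in\cE_K(0)$, for some $K$, with $\tilde x(m)\to x_0$ and $G_m(\tilde x(m))=\lambda+O(m^{-B})$. For large $m$, $G_m'$ lies between two positive constants on a fixed neighborhood of $x_0$. Hence \eqref{eq:Q} holds with $p(m)=m^{-\gamma}\tilde x(m)$.

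With the enlarged remainder, $G_m(x_0)=\lambda+O(m^{-B/L})$, and so $\tilde x(m)-x_0=O(m^{-B/L})$. The remainder at $\tilde x(m)\pm y$ is then $O(m^{-B}+y^L)$. As $L\ge2$, it is absorbed in \eqref{eq:Q} once $c$ is small. $\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{th2}.} Apply Lemma~\ref{lem2}, for all $m\in\cM_n$, to the block values of $T_m$ and to those of $s_m$. With probability tending to one, all the resulting deviations are at most $e_{n,m}/4$, and $\tau_n|t_n-\theta|\le\log n$. We argue on this event.

On a block with $s_{n,m,i}\ge c$, replacing $\theta$ by $t_n$ changes the value of $T_m$ by at most $y_m=(C/c)(m/n)^{1/2}\log n$. The other blocks have frequency at most $Cm^{-B}+e_{n,m}/4$. Therefore
\[
\sup_x|S_{n,m}(x)-F_m(x)|\le e_{n,m}/2+C(y_m+2m^{-B}).
\]
By \eqref{eq:b0}, it follows that $|S_{n,m}(x)-F_0(x)-p_x(m)|\le3e_{n,m}/4$ for all $x$ and all $m\in\cM_n$ with $m\ge b_0$. So $p_x$, and any sufficiently close approximation to it, satisfies the constraints with $b=b_0$. The selected block size is thus at most $b_0$, and
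\[
|\hat p_x(2^ib_0)-p_x(2^ib_0)|\le2^{K_n+1}e_{n,b_0},\qquad 0\le i<L .
\]
Since $\hat p_x-p_x\in\cE_L(\beta)$, Lemma~\ref{lem1} gives, for all $x$,
\[
|\hat p_x(n)-p_x(n)|\le n^{o(1)}(b_0/n)^{\beta+1/2}=n^{-B(1+2\beta)/(1+2B)+o(1)}.
\]
The remainder $Cn^{-B}$ at size $n$ is smaller, because $\beta<B$. $\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{th3}.} For an integer $b\ge1$, put $\eta_b=b^{-B}/16$. For $\eta\in\{0,\eta_b\}$, let $P_{b,\eta}$ be the law of iid observations $X_i=(b,Z_i,V_i,U_i)$ with independent components. Here $Z_i$ is standard normal, $V_i$ is uniform on $[0,1]$, and $U_i$ is Bernoulli with success probability $\pi_\eta$ determined by $(1-\pi_\eta)^b=1/2-\eta$. Let $\mathcal P$ consist of all these laws, and let $\theta=0$.

Define $t_m=T_m/\sqrt m$ as follows, with $Z=m^{-1/2}\sum_{i\le m}Z_i$. If $m<b$ or $V_1>(b/m)^\beta$, put $T_m=Z$. Otherwise put $T_m=|Z|$ if $\max_{i\le b}U_i=1$, and $T_m=-|Z|$ if not. As $b$ is a coordinate of the data, this is one sequence of statistics for the whole family. We have $F_m=\Phi$ for $m<b$, and
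\[
F_m(x)=\Phi(x)+p_x(m)\quad\text{for }m\ge b,\qquad p_x(m)=-2\eta\,\Phi(-|x|)\,(b/m)^\beta .
\]
For $m<b$, $|p_x(m)|\le b^{\beta-B}m^{-\beta}\le m^{-B}$. Every $F_m$ has a density bounded by one, and $|T_m|=|Z|$. So Condition D($\beta,B$) holds with common constants.

Given $n$, take $b=\lceil n^{1/(1+2B)}\rceil\le n$. Concavity of $1-2^{-x}$ gives $1/(2b)\le\pi_0\le1/2$, and the mean value theorem gives $|\pi_{\eta_b}-\pi_0|\le4\eta_b/b$. The Kullback--Leibler divergence between the two laws of $(X_1,\ldots,X_n)$ is therefore at most
\[
\frac{n(\pi_{\eta_b}-\pi_0)^2}{\pi_0(1-\pi_0)}\le\frac{64\,n\eta_b^2}{b}\le\frac14 .
\]
By Pinsker's inequality, their total variation distance is below $1/2$. Hence any estimator of a real quantity errs by at least half the difference of its two values, with probability at least $1/4$ under one of the two laws. The values of $F_n(0)$ differ by $\eta_b(b/n)^\beta\asymp n^{-B(1+2\beta)/(1+2B)}$, which proves (i).

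For $\beta=0$, let $x_\eta$ be the $\lambda$-quantile of $F^\eta(x)=\Phi(x)-2\eta\Phi(-|x|)$. The density of $F^\eta$ is within a factor $1\pm1/8$ of the normal density, and $\sup_x|F_m(x)-F^\eta(x)|\le m^{-B}$ for all $m$. Thus Condition Q($B$) holds with $p(m)=x_\eta m^{-1/2}$ and constants depending only on $\lambda$. Finally, $|x_{\eta_b}-x_0|\ge|F^{\eta_b}(x_0)-\lambda|=2\eta_b\min(\lambda,1-\lambda)$, which proves (ii). $\Box$

\medskip
Say that a function of $u>0$ has a \emph{complete expansion} if, for every $M$, it equals a finite linear combination of terms $u^a(\log u)^k$, plus $O(u^M)$ as $u\downarrow0$. Here $a$ is real and $k\ge0$ is an integer. If the function also has a finite limit at $0$, then the terms are a constant and terms with $a>0$. Such expansions are familiar for Laplace integrals over a fixed set \cite{Wat}. We need them for a moving set.

\begin{lemma}\label{lem3}
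Let $\{(u,z):0<u\le1,\ z\in A_u\}\subset\R\times\R^d$ be globally subanalytic. Let $Q$ be a polynomial and $q$ a positive definite quadratic form. Then $u\mapsto\int_{A_u}Q(z)e^{-q(z)}dz$ has a finite limit at $0$ and a complete expansion.
\end{lemma}

\noindent\emph{Proof.} A globally subanalytic subset of $\R$ is a finite union of intervals and points. So $I(z\in A_u)$ is eventually constant as $u\downarrow0$ for each $z$, and the limit exists by dominated convergence.

A function is called \emph{constructible} if it is a finite sum of products of globally subanalytic functions and logarithms of positive ones. We use three facts.

(a) The integral of a constructible function over some of its variables is constructible in the others, provided it always converges absolutely \cite[Theorem~1.3]{CM}.

(b) A globally subanalytic function of one variable has a convergent Puiseux series at $0+$. Hence a constructible function of one variable has a complete expansion.

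(c) Given finitely many globally subanalytic functions of $(u,r)$, there are $r_0>1$ and integers $N,k\ge1$ such that, on $\Gamma=\{r>r_0,\ 0<u<r^{-N-1}\}$, each function is identically zero or equals
\[
u^ar^{a'}U\big((ur^N)^{1/k},\,r^{-1/k}\big).
\]
Here $a,a'$ are rational, and $U$ is a power series that converges and has no zero on a neighborhood of the square $[0,r_0^{-1/k}]^2$. This is the preparation theorem \cite{LR} in the variable $u$, on the cell adjacent to $u=0$ over large $r$, with its coefficient functions of $r$ expanded in Puiseux series at infinity.

Put $V(u,r)=\int_{A_u\cap\{q\le r\}}Q(z)dz$. By (a), $V$ is constructible. It is bounded by a polynomial in $r$, and
\[
\int_{A_u}Qe^{-q}=\int_0^\infty e^{-r}V(u,r)\,dr .
\]
Apply (c) to the subanalytic functions from which $V$ is built. Expand the power series and their logarithms by Taylor's formula in the first argument. For each $M$, this yields a finite sum
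\[
V(u,r)=\sum_jv_j(r)u^{a_j}(\log u)^{k_j}+O(u^Mr^{M'})\qquad\text{on }\Gamma,
\]
for some $M'$, with continuous functions $v_j$ of polynomial growth. The range $r\ge u^{-1/(N+1)}$ contributes $O(u^M)$ to the integral of $e^{-r}V$, and also to that of $e^{-r}$ times each term of the sum. Hence $\int_{r_0}^\infty e^{-r}V\,dr$ has a complete expansion. The restriction of $e^{-r}$ to $[0,r_0]$ is globally subanalytic, so $\int_0^{r_0}e^{-r}V\,dr$ has a complete expansion by (a) and (b). $\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{th4}.} Take $\mu=0$ and $\theta=0$, and fix $B$ and an integer $R\ge B$. By \eqref{eq:edge}, $\bar X_m$ leaves any fixed neighborhood of $0$ with probability $O(m^{-R})$. We may therefore assume that $g$ is globally subanalytic.

The sets $\{z:g(sz)\le v\}$, for $s>0$ and $v\in\R$, form a globally subanalytic family, and their boundaries have dimension less than $d$. In any unit cube, each boundary is covered by $O(\delta^{1-d})$ balls of radius $\delta$, uniformly over the family and the cube \cite[chs.~3--5]{YC}. Its $\delta$-neighborhood thus has $\Phi_\Sigma$-measure $O(\delta)$. With $s=m^{-1/2}$ and $F_m(x)=P(m^\gamma t_m\le x)$, \eqref{eq:edge} gives, uniformly in $x$,
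\begin{equation}\label{eq:Fm}
F_m(x)=\sum_{r<2R}s^r\int I\big(g(sz)\le xs^{2\gamma}\big)P_r(z)\phi_\Sigma(z)\,dz+O(m^{-R}).
\end{equation}

\emph{The limit law.} By fact (b), $h(z)=\lim_{s\downarrow0}s^{-2\gamma}g(sz)$ exists in $[-\infty,\infty]$ for each $z$, and it is positively homogeneous of degree $2\gamma$. By \eqref{eq:Fm}, $J$ is the law of $h(Z)$ for $Z\sim\Phi_\Sigma$. Suppose $\lambda>J(0)$. The case $\lambda<J(0-)$ is the same, with $w=|x|^{1/\gamma}$ and with $-u^{2\gamma}$ in place of $u^{2\gamma}$ below. Then $0<h(z)<\infty$ on a set of positive measure. Hence $2\gamma$ is a Puiseux exponent, and so it is rational.

In polar coordinates for $\Sigma$, we have $h(Z)=\chi^{2\gamma}h(\omega)$, where the radius $\chi$ has a positive continuous density on $(0,\infty)$ and is independent of the direction $\omega$. So $J$ is continuous on $(0,\infty)$, and $J(x_0)=\lambda$ for some $x_0>0$. By Fatou's lemma, the lower derivative of $J$ at $x_0$ is positive.

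\emph{The expansion.} For $x>0$, put $w=x^{1/\gamma}$ and $u=s\sqrt w$, so that $xs^{2\gamma}=u^{2\gamma}$. Substituting $\sqrt w\,z$ for $z$ turns the sum in \eqref{eq:Fm} into
\[
\Psi(u,w)=\sum_{r<2R}u^rw^{(d-r)/2}\int_{A_u}P_r(\sqrt w\,z)\,\phi_\Sigma(\sqrt w\,z)\,dz,\qquad A_u=\{z:g(uz)\le u^{2\gamma}\}.
\]
The family $A_u$ is globally subanalytic, since $\gamma$ is rational, and it does not involve $w$. So $\Psi$ is infinitely differentiable in $w$, and each derivative is bounded uniformly over $0<u\le1$ and $w$ near $w_0=x_0^{1/\gamma}$. By dominated convergence, these derivatives tend as $u\downarrow0$ to those of $\Psi(0+,w)=J(w^\gamma)$. In particular, $J$ is smooth near $x_0$ and $J'(x_0)>0$.

By Lemma~\ref{lem3}, each function $u\mapsto\partial_w^l\Psi(u,w_0)$ has a complete expansion. The case $l=0$ shows that $F_m(x_0)=\lambda+O(m^{-\delta})$ for some $\delta>0$. Choose an integer $L\ge\max(2,B/\delta)$. Taylor's formula gives
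\[
\Psi(u,w)=\sum_{l<L}\frac{(w-w_0)^l}{l!}\,\partial_w^l\Psi(u,w_0)+O(|w-w_0|^L).
\]
Replace each coefficient by its expansion up to $O(u^{2B})$, and substitute
\[
u^a(\log u)^k=w^{a/2}m^{-a/2}\big(\tfrac12\log w-\tfrac12\log m\big)^k,\qquad w=x^{1/\gamma}.
\]
The result is \eqref{eq:cdf} with remainder $O(m^{-B}+|x-x_0|^L)$. Its leading term is the Taylor polynomial of $J(w^\gamma)$ at $w_0$, so $a_0(x_0)=\lambda$ and $a_0'(x_0)=J'(x_0)>0$. Proposition~\ref{prop1} completes the proof. $\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{th5}.} In both cases we verify \eqref{eq:cdf} for every $B$.

(i) The argument is the usual Fourier one for stable expansions; compare \cite{CW}. Write $\nu=\nu_1$ and $\gamma=1-1/\nu$, and let $\varphi$ be the characteristic function of $X_1$. For $s>0$,
\[
\varphi(s)-1=\imath s\int_0^\infty\big[e^{\imath sx}P(X_1>x)-e^{-\imath sx}P(X_1<-x)\big]dx .
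\]
For $a>1$, $\int_1^\infty e^{\pm\imath sx}x^{-a}dx$ is an entire function of $s$ plus a multiple of $s^{a-1}$, or of $s^{a-1}\log s$ when $a$ is an integer. The range $x\le1$ contributes an entire function. A remainder $O(x^{-M})$ in the tails, with $M$ an integer, contributes a function with $M-2$ continuous derivatives. So $\varphi$ has a complete expansion, and
\[
\log\varphi(s)-\imath s\theta=-\kappa s^\nu+r(s),\qquad \mathrm{Re}\,\kappa=(c_1^++c_1^-)\Gamma(1-\nu)\cos(\pi\nu/2)>0 .
\]
Here $r$ has a complete expansion whose exponents all exceed $\nu+\delta$, for some $\delta>0$.

The characteristic function of $m^\gamma(\bar X_m-\theta)$ is $\varphi_m(s)=\exp\{-\kappa s^\nu+m\,r(sm^{-1/\nu})\}$ for $0<s\le\epsilon m^{1/\nu}$, with $\epsilon$ small. Replace $r(v)$ by its expansion up to $O(v^{\nu+\nu B})$, and expand the exponential of the second term through the power $\lceil\nu B/\delta\rceil$. That term and its truncation are both $O(s^\nu(sm^{-1/\nu})^\delta)$, and hence at most $s^\nu\,\mathrm{Re}\,\kappa/2$ in modulus if $\epsilon$ is small enough. On this range we obtain
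\[
\varphi_m(s)=e^{-\kappa s^\nu}\Big(1+\sum_jm^{-\beta_j}(\log m)^{k_j}\psi_j(s)\Big)+O\big(m^{-B}(s+s^{C'})e^{-c's^\nu}\big).
\]
The sum is finite, $\beta_j>0$, and each $\psi_j$ is a finite combination of terms $s^a(\log s)^k$ with $a>1$.

Extend the functions $e^{-\kappa s^\nu}\psi_j(s)$ to $s<0$ by conjugation. They are continuously differentiable, vanish at $0$ and, with their derivatives, decay faster than any power. They are therefore Fourier transforms of smooth integrable functions with bounded derivatives and integral zero. Let $a_j$ be the indefinite integrals of these functions from $-\infty$, and let $a_0$ be the limiting stable distribution function.

For $s>\epsilon m^{1/\nu}$, both $\varphi_m$ and its approximation are exponentially small in $m$, the former by Cram\'er's condition. Esseen's smoothing inequality with cutoff $m^{B+1}$ now gives \eqref{eq:cdf}, uniformly in $x$. A stable density of index $\nu\in(1,2)$ is positive everywhere, so Proposition~\ref{prop1} applies at every level.

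(ii) With $\gamma=1/\nu_1$ and $x<0$,
\[
F_m(x)=\exp\big\{m\log\big(1-P(X_1>\theta-|x|m^{-\gamma})\big)\big\}.
\]
Insert the expansion of the probability, and expand the logarithm. Uniformly on compact subsets of $(-\infty,0)$, the exponent equals $-c_1|x|^{\nu_1}$, plus a finite combination of terms $|x|^am^{1-a\gamma}$ with $a>\nu_1$, plus $O(m^{-B})$. Expanding the exponential gives \eqref{eq:cdf} with $a_0(x)=\exp(-c_1|x|^{\nu_1})$. This function maps $(-\infty,0)$ onto $(0,1)$ with positive derivative, so Proposition~\ref{prop1} again applies at every level. $\Box$

\end{document}
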